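\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\resto}{\upharpoonright}

\begin{document}
\title{One rewiring makes a properly ergodic Markov chain over a free group Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bowen states that the properly ergodic countable-state Markov chains over a free group of finite rank lie in a single orbit-equivalence class. We give a short proof, in which one rewiring of the Cayley tree turns the chain into a Bernoulli shift. The proof needs only Dye's theory of a single transformation, and it also covers countably infinite rank.
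\end{abstract}

\tableofcontents

\section{Introduction}

Two probability-measure-preserving (pmp) actions of countable groups on standard probability spaces are {\bf orbit-equivalent} (OE) if some isomorphism of the measure spaces carries almost every orbit of the first onto an orbit of the second. The essentially free ergodic actions of $\Z$ form one OE class, by Dye's Theorem \cite{Dye}, and this class also contains those of every infinite amenable group \cite{OW}. A non-amenable group has uncountably many such classes \cite{Ep}.

For a non-abelian free group $\F$, one class is known to be large. Bowen showed that the {\bf Bernoulli shifts} $\F\cc (A,p)^\F$ with non-trivial base are OE to each other \cite{Bo11}; another proof is due to Meesschaert, Raum and Vaes \cite{MRV}. He then added Markov chains to this class in \cite{Bo17}. Our purpose is to give a simpler proof of that result:

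\begin{thm}\label{thm:main}
Any two properly ergodic countable-state Markov chains over a countable non-abelian free group $\F$ are OE, and each of them is OE to a Bernoulli shift over $\F$.
\end{thm}

\begin{remark}
Here {\bf properly ergodic} means ergodic with no conull orbit. Markov chains are defined in \S\ref{sec:mc}. The case of finite rank is \cite[Theorem 1.1]{Bo17}.
\end{remark}

\subsection{Questions and comments}

\begin{enumerate}
\item The state space has to be countable. Indeed, any pmp action $\F\cc(X,\mu)$ can be viewed as a Markov chain with state space $X$ and deterministic transitions.

\item Sliding edges can destroy the Markov property. Let $\F=\langle u,t\rangle$ and take the chain with states $a,b$ that is constant along $t$-edges and uniform i.i.d.\ along $u$-edges. Exchange the heads of the $t$-edges entering $u^{-1}g$ and $g$ whenever $(x_{u^{-1}g},x_g,x_{ug})=(a,b,a)$. In the resulting process $z$, given $z_e=b$, we have $z_{t^{-1}}=a$ exactly when $z_{u^{-1}}=z_u=a$. So $z$ is not Markov. This appears to be an instance of the slide in Lemma 5.2 of the arXiv version of \cite{Bo17}, whose output is asserted there to be Markov. The proof below does not rely on that lemma.

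\item Our orbit-equivalence is not explicit, because it uses Dye's Theorem. Can it always be chosen finitary?
\end{enumerate}

\subsection{Remarks on the proof}

The argument of \cite{Bo17}, which is the only earlier one we know, composes many orbit-equivalences. One series of them makes every generator ergodic, a second makes the generators Bernoulli one at a time, and the Markov property must be restored after each. Finally \cite{Bo11} is quoted to compare the Bernoulli shifts obtained.

We do not try to make the generators ergodic. Instead each state $a$ selects one generator $\sigma(a)$, in such a way that the selected edges of the Cayley tree form an ergodic hyperfinite forest (\S\ref{sec:funnel} and \S\ref{sec:clusters}). This selection is the new ingredient. Whether an edge is selected depends only on the state at its tail, so the two sides of an unselected edge remain conditionally independent. Using Dye's Theorem, we replace each component of the forest by a line and re-attach the incoming edges so that the states on the line and at the tails of these edges are i.i.d. Conditional independence then forces all of the states to be i.i.d.\ (\S\ref{sec:main}). The same construction changes the base, so \cite{Bo11} is not needed either.

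The remaining ideas are borrowed. Applying Dye's Theorem along one free factor, to get a second action with the same orbits, is the method of \cite{Bo11,MRV,Bo17}. From \cite[Lemmas 6.2 and 4.2]{Bo17} we take the ideas of making Dye's map preserve the state at the origin, and of keeping the Markov property across an edge by not mixing its two sides. What we need of these is proved below. Edge sliding goes back to \cite{Ga,JKL}, and sliding along an ergodic subgraph is developed by Miller and Tserunyan \cite{MT}. By a theorem of Tucker-Drob (see \cite{MT}), every ergodic pmp graph has an ergodic hyperfinite subgraph. We do not use this, since a general subgraph gives no control over independence.

\section{Preliminaries}

\subsection{Notation}

Fix a free generating set $S$ of $\F$. The {\bf Cayley tree} has vertex set $\F$ and, for each $g\in\F$ and $s\in S$, an edge $g\to sg$ with {\bf tail} $g$, {\bf head} $sg$ and {\bf color} $s$. Right multiplications are automorphisms of it. Deleting an edge leaves two components, the {\bf sides} of that edge. The sides of $e\to s$ are the set $\F_s$ of reduced words ending in $s$, and its complement.

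For $K\subset\F$ let $\overline K=K\cup S^{-1}K$. This is $K$ together with the tails of all edges entering $K$. Observe:
\begin{equation}\label{eq:side}
\text{if $K$ lies on one side of an edge with tail $g$, then $\overline K\setminus\{g\}$ lies on that side.}
\end{equation}

Let $A$ be a finite or countable set. We regard $x\in A^\F$ as a labeling of the Cayley tree, rooted at $e$. The shift $(g\cdot x)_h=x_{hg}$ moves the root to $g$. For $B\subset A$ put $[B]=\{x: x_e\in B\}$. The {\bf marginal} of a shift-invariant probability measure $\mu$ on $A^\F$ is the law $p$ of $x_e$. We discard any $a\in A$ with $p(a)=0$. All sets and maps are measurable, and null sets are ignored.

\subsection{Markov chains}\label{sec:mc}

\begin{defn}
Let $a\in A$ and $s\in S$. A shift-invariant probability measure $\mu$ on $A^\F$ {\bf splits at $(a,s)$} if $x\resto\F_s$ and $x\resto(\F\setminus\F_s)$ are independent under $\mu(\,\cdot\mid x_e=a)$. If $\mu$ splits at every pair $(a,s)$, then $\mu$ is {\bf Markov} and $\F\cc(A^\F,\mu)$ is a {\bf Markov chain}.
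\end{defn}

This is the definition used in \cite{Bo17}.

\subsection{Dye's Theorem}

Let $T$ be an ergodic pmp automorphism of a standard probability space $(Y,\nu)$. It is {\bf aperiodic} if its orbits are infinite. Its {\bf full group} $[T]$ is the group of pmp automorphisms that map every $T$-orbit to itself. We quote two classical facts (\cite{Dye}; see also \cite[\S 7]{KM}).
\begin{itemize}
\item[(D1)] Any two ergodic aperiodic pmp automorphisms are OE.
\item[(D2)] If $(E_i)$ and $(E_i')$ are finite or countable partitions of $Y$ with $\nu(E_i)=\nu(E_i')$ for all $i$, then some $\theta\in[T]$ satisfies $\theta E_i=E_i'$ for all $i$.
\end{itemize}

\section{From proper ergodicity to funnels}\label{sec:funnel}

\begin{defn}
Let $\mu$ be a shift-invariant probability measure on $A^\F$. A {\bf funnel} for $\mu$ consists of a generator $u\in S$, a non-empty set $C\subset A$ and a map $\sigma:A\to S$ equal to $u$ on $C$, such that:
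\begin{itemize}
\item[(F1)] $[C]$ is $u$-invariant, $u$ acts ergodically on $[C]$, and the sequence $(x_{u^n})_{n\in\Z}$ is non-periodic for a.e.\ $x\in[C]$;
\item[(F2)] the forward orbit of a.e.\ $x$ under the map $f(x)=\sigma(x_e)\cdot x$ enters $[C]$;
\item[(F3)] $\mu$ splits at $(a,s)$ whenever $s\neq\sigma(a)$.
\end{itemize}
\end{defn}

In this section we prove:

\begin{prop}\label{prop:funnel}
Every properly ergodic Markov measure has a funnel.
\end{prop}

The proof rests on a zero-one law.

\begin{lem}\label{lem:01}
Let $\mu$ be Markov, $s\in S$ and $N\ge1$. Then every $s^N$-invariant set $E\subset A^\F$ equals $[B]$ for some $B\subset A$.
\end{lem}

\begin{proof}
Approximate $E$ in measure by a set $E'$ that depends only on the coordinates in a finite set $W\subset \F$. For $n\in N\Z$, the set $\{x:s^n\cdot x\in E'\}$ approximates $E$ equally well and depends only on the coordinates in $Ws^n$. Now $Ws^n\subset\F_s$ for $n\gg0$, and $Ws^n\cap\F_s=\emptyset$ for $n\ll0$. So $E$ is measurable with respect to each of $x\resto\F_s$ and $x\resto(\F\setminus\F_s)$. Given $x_e=a$, it is therefore independent of itself, and has probability $0$ or $1$.
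\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:funnel}]
Suppose first that $(x_{s^n})_{n\in\Z}$ is almost surely periodic for every $s\in S$. The event that this sequence has period $N$ and $x_s=b$ is $s^N$-invariant. Applying Lemma \ref{lem:01} and taking the union over $N$, we see that $x_s$ is a function of $x_e$. The same holds for $x_{s^{-1}}$. By shift-invariance, all of $x$ is a function of $x_e$. So $\mu$ has an atom, whose orbit is conull by ergodicity. This contradicts proper ergodicity.

Hence for some $u\in S$ the $u$-invariant set $\{x:(x_{u^n})_n\text{ is non-periodic}\}$ has positive measure. By Lemma \ref{lem:01} and the countability of $A$, the sigma-algebra of $u$-invariant sets is atomic. Let $[C]$ be one of its atoms contained in that set. Then (F1) holds.

Let $s_1,s_2,\ldots$ be a sequence in $S$ in which every generator occurs infinitely often. Using Lemma \ref{lem:01}, define $C=C_0\subset C_1\subset\cdots\subset A$ by
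$$[C_n]=\bigcup_{k\in\Z}s_n^k\cdot[C_{n-1}].$$
The union of the sets $[C_n]$ is invariant under every generator, so $\bigcup_nC_n=A$ by ergodicity. Put $\sigma=u$ on $C$ and $\sigma=s_n$ on $C_n\setminus C_{n-1}$.

For a.e.\ $x\in[C_n]$, the forward $s_n$-orbit of $x$ stays in $[C_n]$ and, by Poincar\'e recurrence, enters $[C_{n-1}]$. Until it does so, it coincides with the forward $f$-orbit. So (F2) follows by induction on $n$. Finally (F3) holds because $\mu$ is Markov.
\end{proof}

\section{General results regarding funnels}\label{sec:clusters}

Fix a shift-invariant probability measure $\mu$, not necessarily Markov, with a funnel $(u,C,\sigma)$.

\begin{defn}
Given $x\in A^\F$, the edge $g\to sg$ is {\bf open} if $s=\sigma(x_g)$ and {\bf closed} otherwise. The components of the graph of open edges are the {\bf clusters} of $x$. Let $K(x)$ be the cluster containing $e$, and put
$$q(x)=\big(K(x),\ x\resto\overline{K(x)}\big).$$
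Let $Y$ be the standard Borel space of pairs consisting of a set $K\subset\F$ containing $e$ and a labeling of $\overline K$, and let $\nu=q_*\mu$.
\end{defn}

If $g$ belongs to the cluster $K$ of $x$, then $q(g\cdot x)$ is the pair $(K,x\resto\overline K)$ re-rooted at $g$, that is, translated on the right by $g^{-1}$.

\begin{lem}\label{lem:local}
Let $a\in A$ and $s\in S\setminus\{\sigma(a)\}$, and let $V$ be either side of the edge $e\to s$. On the event $x_e=a$, the set $V$ is a union of clusters. Moreover these clusters, and the points $q(g\cdot x)$ for $g\in V$, are functions of $x\resto V$.
\end{lem}

\begin{proof}
The edge $e\to s$ is closed, and $x\resto V$ determines which edges inside $V$ are open. For a cluster $K\subset V$ we have $\overline K\subset V\cup\{e\}$ by (\ref{eq:side}), and the label at $e$ is the constant $a$.
\end{proof}

\begin{lem}\label{lem:T}
There is an ergodic aperiodic pmp automorphism $T$ of $(Y,\nu)$ such that, for a.e.\ $x$, the map $g\mapsto q(g\cdot x)$ takes each cluster of $x$ bijectively onto a $T$-orbit.
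\end{lem}

\begin{proof}
Each vertex is the tail of exactly one open edge, so the forward open paths from any two vertices of a cluster merge. By (F1) and (F2), the vertices of a cluster with labels in $C$ therefore form a single line $\langle u\rangle h$, which we call the {\bf spine}. Let $r_x(g)$ be the first vertex of the spine on the forward open path starting at $g$. Since $r_{g\cdot x}(e)=r_x(g)g^{-1}$, the usual mass transport computation gives
$$\int|r_x^{-1}(e)|\,d\mu(x)=\sum_{g\in\F}\mu\big(r_x(g)=e\big)=\sum_{g\in\F}\mu\big(r_x(e)=g^{-1}\big)=1.$$
So almost surely all fibers of $r_x$ are finite.

Order the vertices $g$ of each cluster by the position of $r_x(g)$ along the spine. Break ties by the position of $g\,r_x(g)^{-1}$ in a fixed enumeration of $\F$. This order has the type of $\Z$, depends only on the labeled cluster, and is unaffected by re-rooting. Let $(k_n(x))_{n\in\Z}$ list $K(x)$ in increasing order, with $k_0(x)=e$. Then
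$$\tilde T^nx=k_n(x)\cdot x$$
defines an action of $\Z$. It preserves $\mu$, because $\tilde T$ is a bijection that agrees piecewise with elements of $\F$. The point $f(x)$ lies in the $\tilde T$-orbit of $x$. So a $\tilde T$-invariant function is constant on $[C]$ by (F1), and then constant everywhere by (F2). Thus $\tilde T$ is ergodic.

Since $q(\tilde T^nx)$ is a function of $q(x)$, the map $\tilde T$ descends to an ergodic automorphism $T$ of $(Y,\nu)$, and $g\mapsto q(g\cdot x)$ maps each cluster $K$ onto a $T$-orbit. Suppose $q(g\cdot x)=q(h\cdot x)$ for distinct $g,h\in K$. Then right multiplication by $g^{-1}h$ preserves $K$ and its labels, so it acts on the spine as a non-zero shift. This makes the labels of the spine periodic, contrary to (F1). Hence the map is injective on $K$, and $T$ is aperiodic.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first construct the orbit-equivalence with a Bernoulli shift, and then show that its base can be enlarged at will.

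\begin{prop}\label{prop:rewire}
Suppose $\mu$ has a funnel and has marginal $p$. Then $\F\cc(A^\F,\mu)$ is OE to $\F\cc(A,p)^\F$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{sec:clusters}. By (F1), $p$ is not a point mass. So (D1) gives an orbit-equivalence $\Psi$ from $T$ to the $\Z$-shift on $(A,p)^{S\times\Z}$. For $y\in Y$, both $\Psi(y)_{(u,0)}$ and the label of $y$ at $e$ have law $p$. By (D2), after precomposing $\Psi$ with an element of $[T]$, we may assume they are equal. Pulling back the shift and the time zero coordinates, we obtain an automorphism $U$ with the same orbits as $T$ and maps $\beta_s:Y\to A$ $(s\in S)$ such that $\beta_u(q(x))=x_e$ and
\begin{equation}\label{eq:dye}
\text{the variables $\beta_s(U^ny)$, $(s,n)\in S\times\Z$, are i.i.d.\ with law $p$ and determine $y$.}
\end{equation}

For each $a\in A$, fix a bijection $t\mapsto t_a$ from $S\setminus\{u\}$ to $S\setminus\{\sigma(a)\}$. From now on $t$ denotes an element of $S\setminus\{u\}$. Let $D_{t,a}\subset Y$ be the event that the vertex $t_a^{-1}$ has label $a$. This makes sense because $t_a^{-1}\in\overline{K(x)}$. As $\nu(D_{t,a})=p(a)$, (D2) provides $\theta_{t,a}\in[T]$ with
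$$\theta_{t,a}(D_{t,a})=\{y\in Y:\beta_t(y)=a\}.$$

By Lemma \ref{lem:T}, for a.e.\ $x$ each $\theta\in[T]$ induces a unique permutation $\theta^x$ of $\F$ that preserves every cluster and satisfies $q(\theta^x(g)\cdot x)=\theta(q(g\cdot x))$. Define a graph $\cG_x$ on the vertex set $\F$ by drawing, for every $g\in \F$,
\begin{itemize}
\item an edge of color $u$ from $g$ to $U^x(g)$;
\item for each $t$, an edge of color $t$ from $g$ to $\theta_{t,a}^x(t_ag)$, where $a=x_g$.
\end{itemize}
In other words, the open edges of each cluster are replaced by a line. Each closed edge $g\to t_ag$ is recolored, and its head is moved within its cluster. The vertices keep their labels.

\medskip
\noindent{\bf Claim 1}. $\cG_x$ is a tree in which every vertex has exactly one outgoing and one incoming edge of each color. The tail of the $t$-edge entering $h$ has label $\beta_t(q(h\cdot x))$.

\begin{proof}
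The $u$-edges arrange each cluster into one bi-infinite line, since $U$ and $T$ have the same orbits. The other edges correspond bijectively to the closed edges and join the same pairs of clusters. So contracting the clusters gives the same graph in $\cG_x$ as in the Cayley tree, namely a tree. It follows that $\cG_x$ is a tree.

For fixed $t$ and $a$, the maps $g\mapsto t_ag$ and $\theta^x_{t,a}$ give bijections
$$\{g:x_g=a\}\ \longrightarrow\ \{h:q(h\cdot x)\in D_{t,a}\}\ \longrightarrow\ \{h:\beta_t(q(h\cdot x))=a\}.$$
As $a$ varies, the sets on the left partition $\F$, and so do the sets on the right. This proves the statements about $t$-edges.
\end{proof}

By Claim 1 there is a unique isomorphism $\omega_x$ from the Cayley tree onto $\cG_x$ that fixes $e$ and respects colors and directions. Put
$$g\ast x=\omega_x(g)\cdot x,\qquad(\Omega x)_g=x_{\omega_x(g)}=(g\ast x)_e.$$
The graph $\cG_{h\cdot x}$ is $\cG_x$ re-rooted at $h$, so uniqueness gives $\omega_x(gh)=\omega_{h\ast x}(g)\,\omega_x(h)$. Hence $\ast$ is an action of $\F$, and $\Omega(h\ast x)=h\cdot\Omega x$. Because $\omega_x$ is a bijection, $\ast$ has the same orbits as the shift, and so it preserves $\mu$. Thus $\Omega$ takes orbits onto orbits and $\rho=\Omega_*\mu$ is shift-invariant.

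It remains to prove that $\Omega$ is injective and that $\rho=p^\F$. Since $q(u^n\ast x)=U^nq(x)$, Claim 1 gives
\begin{equation}\label{eq:read}
(\Omega x)_{u^n}=\beta_u(U^nq(x)),\qquad(\Omega x)_{t^{-1}u^n}=\beta_t(U^nq(x)).
\end{equation}

\noindent{\bf Claim 2}. $\Omega$ is injective on a conull set.

\begin{proof}
Knowing $\Omega x$ amounts to knowing $\cG_x$ up to isomorphism as a rooted, directed, colored and labeled tree. We undo the rewiring. By (\ref{eq:dye}), (\ref{eq:read}) and equivariance, we know $y_h=q(h\cdot x)$ at every vertex $h$ of this tree. The clusters are its $u$-lines, and by Lemma \ref{lem:T} a vertex $h$ is identified within its cluster by $y_h$.

So we know how each $\theta^x_{t,a}$ permutes the vertices. This lets us give every closed edge its original head and color. The open edge leaving $h$ has color $\sigma(x_h)$. Its head is the vertex $h'$ of the same cluster for which $y_{h'}$ is $y_h$ re-rooted at $\sigma(x_h)$. We have recovered the rooted labeled Cayley tree, which is $x$.
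\end{proof}

\noindent{\bf Claim 3}. $\rho$ splits at $(a,t)$ for all $a\in A$ and $t\ne u$.

\begin{proof}
Condition on $(\Omega x)_e=a$, that is, on $x_e=a$. The $t$-edge of $\cG_x$ leaving $e$ comes from the closed edge $e\to t_a$. Since the tree of clusters is unchanged, these two edges have the same sides, $\F_{t_a}$ and $\F\setminus\F_{t_a}$. Let $V$ be either side. By Lemma \ref{lem:local}, the permutations $U^x$ and $\theta^x_{t',a'}$, restricted to $V$, are functions of $x\resto V$. Hence so are the restriction of $\cG_x$ to $V$ and the endpoint in $V$ of our $t$-edge, which is $\theta^x_{t,a}(t_a)$ or $e$.

Therefore $\Omega x\resto\F_t$ is a function of $x\resto\F_{t_a}$, and $\Omega x\resto(\F\setminus\F_t)$ is a function of $x\resto(\F\setminus\F_{t_a})$. They are independent by (F3).
\end{proof}

\noindent{\bf Claim 4}. $\rho=p^\F$.

\begin{proof}
Let $z$ have law $\rho$. Call $W\subset\F$ {\bf good} if the labels $(z_g)_{g\in W}$ are i.i.d.\ with law $p$. The set $\overline{\langle u\rangle}$ consists of the elements $u^n$ and $t^{-1}u^n$, so it is good by (\ref{eq:dye}) and (\ref{eq:read}). By shift-invariance, $\overline L$ is good for every line $L=\langle u\rangle h$.

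List these lines as $L_0,L_1,\ldots$ so that each $M_n=L_0\cup\cdots\cup L_n$ is connected in the Cayley tree. Assume inductively that $\overline{M_n}$ is good. The sets $M_n$ and $L_{n+1}$ are joined by an edge $g\to tg$ with $t\neq u$, and lie on opposite sides of it. Both $\overline{M_n}$ and $\overline{L_{n+1}}$ contain $g$. So, given $z_g$, the labels on each of
$$\overline{M_n}\setminus\{g\}\quad\text{and}\quad\overline{L_{n+1}}\setminus\{g\}$$
are i.i.d.\ with law $p$. By (\ref{eq:side}) these two sets lie on opposite sides of the edge. By Claim 3 and shift-invariance, the two families of labels are independent given $z_g$. Hence $\overline{M_{n+1}}=\overline{M_n}\cup\overline{L_{n+1}}$ is good. The sets $\overline{M_n}$ increase to $\F$, so $\F$ is good.
\end{proof}

By Claims 2 and 4, $\Omega$ is an isomorphism from $(A^\F,\mu)$ to $(A,p)^\F$. Since it takes orbits onto orbits, it is an orbit-equivalence.
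\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ and $\mu'$ be properly ergodic Markov measures on $A^\F$ and $B^\F$, with marginals $p$ and $p'$. By symmetry, it is enough to show that $\F\cc(A^\F,\mu)$ is OE to $\F\cc(A\times B,p\times p')^\F$.

By Proposition \ref{prop:funnel}, $\mu$ has a funnel $(u,C,\sigma)$. The associated space $(Y,\nu)$ has no atoms, because $T$ is aperiodic. So there is a map $\ell:Y\to B$ that has law $p'$ and is independent of the label at $e$. Define
$$\hat x_g=\big(x_g,\ \ell(q(g\cdot x))\big).$$
The map $x\mapsto\hat x$ is injective and equivariant. It therefore conjugates $\mu$ to a shift-invariant measure $\hat\mu$ on $(A\times B)^\F$, whose marginal is $p\times p'$.

We claim that $u$, $C\times B$ and $(a,b)\mapsto\sigma(a)$ form a funnel for $\hat\mu$. Conditions (F1) and (F2) are inherited from $\mu$. For (F3), let $s\neq\sigma(a)$ and condition on $x_e=a$. By Lemma \ref{lem:local}, $\hat x\resto V$ is a function of $x\resto V$ for each side $V$ of $e\to s$. So the two restrictions of $\hat x$ are independent. They remain independent after conditioning further on $\hat x_e=(a,b)$, because this event involves only one of them. This proves the claim, and Proposition \ref{prop:rewire} applied to $\hat\mu$ gives the theorem.
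\end{proof}

\begin{thebibliography}{MRV13}

\bibitem[Bow11]{Bo11}
L.~Bowen, Orbit equivalence, coinduced actions and free products, \emph{Groups Geom. Dyn.} 5 (2011), 1--15.

\bibitem[Bow17]{Bo17}
L.~Bowen, All properly ergodic Markov chains over a free group are orbit equivalent, arXiv:1706.09483.

\bibitem[Dye59]{Dye}
H.~A. Dye, On groups of measure preserving transformations. I, \emph{Amer. J. Math.} 81 (1959), 119--159.

\bibitem[Eps07]{Ep}
I.~Epstein, Orbit inequivalent actions of non-amenable groups, arXiv:0707.4215.

\bibitem[Gab00]{Ga}
D.~Gaboriau, Co\^ut des relations d'\'equivalence et des groupes, \emph{Invent. Math.} 139 (2000), 41--98.

\bibitem[JKL02]{JKL}
S.~Jackson, A.~S. Kechris and A.~Louveau, Countable Borel equivalence relations, \emph{J. Math. Log.} 2 (2002), 1--80.

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

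\bibitem[MRV13]{MRV}
N.~Meesschaert, S.~Raum and S.~Vaes, Stable orbit equivalence of Bernoulli actions of free groups and isomorphism of some of their factor actions, \emph{Expo. Math.} 31 (2013), 274--294.

\bibitem[MT17]{MT}
B.~D. Miller and A.~Tserunyan, Edge sliding and ergodic hyperfinite decomposition, arXiv:1704.06019.

\bibitem[OW80]{OW}
D.~S. Ornstein and B.~Weiss, Ergodic theory of amenable group actions. I: The Rohlin lemma, \emph{Bull. Amer. Math. Soc. (N.S.)} 2 (1980), 161--164.

\end{thebibliography}

\end{document}
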